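\documentclass[3p,times]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathscr C}
\newcommand{\tw}{\operatorname{tow}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\pre}{\operatorname{pre}}

\begin{document}
\begin{frontmatter}
\title{Fractal property of the Heyting algebra of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The homomorphism order of finite graphs is known to embed into each of its intervals other than the gap $[K_1,K_2]$. We prove that the embedding can be chosen to preserve disjoint unions, products and (relative) exponential graphs. Thus every such interval contains a copy of the whole Heyting algebra of graphs.

We also determine the sublattices of these intervals. They are exactly the countable distributive lattices that do not contain the lattice of cofinite subsets of $\mathbb N$.
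\end{abstract}
\end{frontmatter}

\section{Introduction}

Our graphs are finite, nonempty and undirected, and have no loops unless stated otherwise. We write $G\to H$ if there is a homomorphism from $G$ to $H$, and $G\equiv H$ if there are homomorphisms both ways. The relation $\to$ on the classes of $\equiv$ is the \emph{homomorphism order} $\C$. It is a distributive lattice, whose join is the disjoint union $G+H$ and whose meet is the direct product $G\times H$.

There is a third operation. The vertices of the \emph{exponential graph} $H^G$ are all maps $V_G\to V_H$, and $f,g$ are adjacent if $f(x)g(y)\in E_H$ for all adjacent $x,y\in V_G$. This graph satisfies
$$W\times G\to H\iff W\to H^G,$$
and it has a loop exactly when $G\to H$. All graphs with a loop are equivalent to the looped vertex $\circ$. Adding $\circ$ to $\C$ as a greatest element gives a Heyting algebra $\C^\circ$, see~\cite{DS,HN}. Every interval
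$$[G_1,G_2]=\{H;\ G_1\to H\to G_2\}$$
is a Heyting algebra too, in which the role of $H^G$ is played by $G_2\times H^G$.

By Welzl's density theorem~\cite{Welzl}, the only \emph{gap} (two-element interval) of $\C$ is $[K_1,K_2]$. We call $[G_1,G_2]$ \emph{proper} if $G_1<G_2$ and it is not this gap. In that case $G_2$ is not bipartite. Fiala, Hubi\v cka, Long and Ne\v set\v ril proved the following.

\begin{thm}[\cite{FHLN}]\label{thm:old}
$\C$ is fractal as an order: it has an order embedding into every proper interval.
\end{thm}

Our main result is that the algebraic structure can be carried along.

\begin{thm}\label{thm:main}
$\C^\circ$ is fractal as a Heyting algebra.

In detail: for every proper interval $[G_1,G_2]$ there is an injective map $\Phi:\C^\circ\to[G_1,G_2]$ such that $\Phi(\circ)\equiv G_2$ and, for all $X$ and $Z$,
$$\Phi(X+Z)\equiv\Phi(X)+\Phi(Z),\qquad \Phi(X\times Z)\equiv\Phi(X)\times\Phi(Z),\qquad \Phi(Z^X)\equiv G_2\times\Phi(Z)^{\Phi(X)}.$$
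\end{thm}

Theorem~\ref{thm:old} can also be read as saying that every countable partial order embeds into every proper interval. The same statement for distributive lattices is false, but there is only one obstruction. Let $\mathrm{Cof}$ be the lattice of cofinite subsets of $\mathbb N$.

\begin{thm}\label{thm:lattices}
All proper intervals have the same sublattices.

In detail: a lattice has a lattice embedding into a given proper interval if and only if it is countable, distributive and has no sublattice isomorphic to $\mathrm{Cof}$.
\end{thm}

One might finally ask for the copy of $\C$ to be convex, once the trivial gap is discarded. In general this is impossible.

\begin{thm}\label{thm:convex}
Let $K_4\to G_1<G_2$. Then the embeddings of Theorem~\ref{thm:lattices} can be chosen to send the least element, if there is one, to $G_1$. No subinterval of $[G_1,G_2]$ is isomorphic to $[K_2,K_3]$.
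\end{thm}

Theorem~\ref{thm:old} has been extended to oriented trees and paths by Hubi\v cka, Ne\v set\v ril, Oviedo and Serra~\cite{HNO,HNOS}. These results concern order embeddings. Preserving products requires control over homomorphisms from $G\times H$, which is the subject of Hedetniemi's conjecture, and the closest earlier work comes from that area. For each $c\ge5$, Tardif~\cite{Tardif22} found infinitely many graphs of chromatic number greater than $c$ whose pairwise products are $c$-colourable. This gives a copy of the lattice of finite sets above $K_c$. He also obtained dense Boolean lattices of exponential digraphs~\cite{Tardif11}. Recently Raanes~\cite{Raanes} disproved the weak Hedetniemi conjecture. We use his theorem only for Theorem~\ref{thm:convex}.

In Section~\ref{sec:system} we describe $\C^\circ$ by a tree in which some pairs of nodes are in conflict. In Section~\ref{sec:graphs} we represent the nodes by graphs $H_\nu$ and all conflicts by a single finite graph $A$. The difficulty is to determine \emph{all} graphs $W$ with $W\times H_\nu\to A$. We arrange that such a homomorphism describes a computation with tape $H_\nu$, in which $W$ plays the role of time. Theorem~\ref{thm:main} is proved in Section~\ref{sec:fractal}, and Theorems~\ref{thm:lattices} and~\ref{thm:convex} in Section~\ref{sec:sub}.

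\section{Construction of a conflict system}\label{sec:system}

A \emph{conflict system} consists of a set of nonempty finite sequences, called \emph{nodes}, and a symmetric relation of \emph{conflict} between them. The \emph{level} $|\nu|$ of a node is its length, and $\pre(\nu)$ is the set of its nonempty prefixes, including $\nu$. We require that
\begin{itemize}
\item nonempty prefixes of nodes are nodes, and each level is finite;
\item of two conflicting nodes neither is a prefix of the other, and their levels differ by at most one.
\end{itemize}
A \emph{face} is a finite set of nodes which is closed under nonempty prefixes and contains no conflict.

Put $\tw(0)=1$ and $\tw(j+1)=2^{\tw(j)}$. A system is \emph{tame} if, for some constant $c$, an algorithm lists the nodes of level at most $j$ and their conflicts in time $\tw(j+c)$.

\subsection{A particular conflict system}

\begin{thm}\label{thm:system}
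There are a tame conflict system and a map $\pi$ from its faces to the classes of connected graphs in $\C^\circ$ such that, for all faces $\sigma,\sigma'$ and all $X,Z\in\C^\circ$:
\begin{enumerate}
\item[(P1)] $\pi(\emptyset)=\circ$, and $\sigma\subseteq\sigma'$ implies $\pi(\sigma')\to\pi(\sigma)$.
\item[(P2)] Whether $\pi(\sigma)\to Z$ depends only on the nodes of $\sigma$ up to a level determined by $Z$.
\item[(P3)] If $\pi(\sigma)\times X\not\to Z$, then for some node $\nu$ the set $\sigma^+=\sigma\cup\pre(\nu)$ is a face with $\pi(\sigma^+)\to X$ and $\pi(\sigma^+)\not\to Z$.
\end{enumerate}
\end{thm}

Property (P3) is modelled on the back condition for p-morphisms of Kripke frames.

\begin{proof}
In this proof graphs may have loops. A product of two connected graphs is equivalent to a connected graph: if one factor is bipartite, it is equivalent to $K_1$ or $K_2$, and otherwise it is connected.

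List all graphs as $X_1=K_1,X_2,\dots$ by increasing number of vertices. We define finite lists $\mathcal G_j$ and $\mathcal R_j$, starting with $\mathcal G_1=(K_1)$. The list $\mathcal R_j$ consists of all products formed by choosing at most one component from each member of $\mathcal G_j$. The empty product is $\circ$. The list $\mathcal G_{j+1}$ consists of $\mathcal G_j$, of $X_{j+1}$, and of all graphs
$$Z^{\,r_1\times\dots\times r_j}\qquad(Z\in\mathcal G_j,\ r_1\in\mathcal R_1,\dots,r_j\in\mathcal R_j).$$
For a graph $q$ put $\tp_j(q)=\{Z\in\mathcal G_j;\ q\to Z\}$.

Consider sequences $(r_1,\dots,r_j)$ with $r_i\in\mathcal R_i$. Such a sequence is in conflict with
\begin{enumerate}
\item[(C1)] $(r'_1,\dots,r'_j)$, if $r_j$ and $r'_j$ are incomparable;
\item[(C2)] $(r'_1,\dots,r'_{j+1})$, if $r_j\to r'_j$ and $\tp_j(r_j\times r'_{j+1})\ne\tp_j(r_j)$.
\end{enumerate}
The nodes are the sequences no two of whose prefixes are in conflict.

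Let $\sigma$ be a face. By (C1), the last entries of its nodes of level $j$ form a chain. Let $\rho_j$ be a least one, or $\circ$ if there is no such node. Put $\pi(\sigma)=\rho_1\times\rho_2\times\cdots$. Then (P1) is clear.

For (P2), write $\rho_{\ge j}=\rho_j\times\rho_{j+1}\times\cdots$. We show by downward induction that
\begin{equation}\label{eq:type}
\tp_j(\rho_{\ge j})=\tp_j(\rho_j).
\end{equation}
This is trivial if $\sigma$ has no node of level $j+1$. Otherwise let $Z\in\mathcal G_j$. Since $Z^{\rho_j}\in\mathcal G_{j+1}$,
$$\rho_{\ge j}\to Z\iff\rho_{\ge j+1}\to Z^{\rho_j}\iff\rho_{j+1}\to Z^{\rho_j}\iff\rho_j\to Z.$$
The last step uses that the nodes of $\sigma$ ending in $\rho_j$ and $\rho_{j+1}$ are not in conflict by (C2). This proves~\eqref{eq:type}. Applying it at level $j+1$ to $Z^{\rho_1\times\dots\times\rho_j}$, we see that for $Z\in\mathcal G_j$ we have $\pi(\sigma)\to Z$ if and only if $\rho_1\times\dots\times\rho_{j+1}\to Z$. This gives (P2).

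For (P3), take a component $q$ of $\pi(\sigma)\times X$ with $q\not\to Z$, and take $m$ with $X,Z\in\mathcal G_m$. For $j\le m$ form $r_j\in\mathcal R_j$ from the product $\rho_j$ as follows: for each member of $\tp_j(q)$ that does not yet contribute a factor, add a component to which $q$ maps. Then $q\to r_j\to\rho_j$ and $\tp_j(r_j)=\tp_j(q)$. Put $\nu=(r_1,\dots,r_m)$.

The set $\sigma^+$ has no conflict of type (C1). A conflict of type (C2) would involve a prefix of $\nu$. Let $r$ and $r'$ be the last entries of the two sequences, of levels $j$ and $j+1$. Whichever of them is a prefix of $\nu$, we have $q\to r\times r'\to r\to r_j$. So these four graphs have the same $\tp_j$, and there is no conflict. Hence $\nu$ is a node and $\sigma^+$ is a face. Finally $q\to\pi(\sigma^+)\to r_m$ gives $\tp_m(\pi(\sigma^+))=\tp_m(q)$, which proves (P3).

It remains to check tameness. Let $a_j=\prod_{Z\in\mathcal G_j}(|V_Z|+1)\ge 2$. The list $\mathcal R_j$ has at most $a_j$ members, each with at most $a_j$ vertices. Therefore
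$$a_{j+1}\le(j+2)\,a_j^{1+a_j^{2j}}\le2^{a_j^{2j+2}},\qquad\text{and so}\qquad a_{j+1}^{4j+8}\le2^{a_j^{4j+4}}.$$
By induction $a_j^{4j+4}\le\tw(j+3)$. Exhaustive search computes the first $j$ levels in time bounded by a fixed number of exponentials of $\tw(j+3)$.
\end{proof}

\subsection{Checking conflicts by a machine}\label{ssec:machine}

Fix any tame conflict system and an integer $T\ge3$. We give the nodes \emph{names} over the alphabet $\{\mathsf a,\mathsf b\}$. The empty sequence has the empty name, and the name of an $i$-th child is the name of its parent followed by $\mathsf a^i\mathsf b$. This preserves and reflects the prefix relation. Let $u^\nu=u^\nu_1u^\nu_2\cdots$ be the name of $\nu$ followed by infinitely many symbols $*$.

Put $S_j=\tw(j+d)$, with a constant $d$. The \emph{verifier} is a deterministic Turing machine confined to cells $1,\dots,S$, with a work track and two read-only input tracks. The first input is a word $\beta\in\{\mathsf a,\mathsf b,*\}^S$. The second is a word $u$ written in the cells $T,2T,\dots$. The verifier accepts, by stopping on cell $S$ in a special state, if and only if for some node $\mu$
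\begin{equation}\label{eq:accept}
S=S_{|\mu|},\quad \beta=u^\mu_1\cdots u^\mu_S,\quad\text{and $u$ begins with the name of a node in conflict with $\mu$.}
\end{equation}
To decide this, it finds $j$ with $S=S_j$ and lists the first $j+1$ levels. By tameness we can take $d$ so large that accepting computations fit into $S$ cells and $2^S$ steps, and that names of level at most $j+1$ are shorter than $S_j/T$.

We need a running time that depends only on $S$. So we let the verifier be driven by a second machine $\mathcal M$, which is a binary counter. Its tape has a left marker in cell $0$, \emph{inner} cells $1,\dots,S$, a right marker in cell $S+1$, and then unused cells. Each inner cell holds a bit and the tracks of the verifier, including a mark for the verifier's head and state. The moves of $\mathcal M$ are the following, and there are no others.

\begin{center}
\begin{tabular}{l|l|l|l}
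state & left marker & inner cell & right marker\\\hline
\textsf{read} & right & bit $0$: right & left, enter \textsf{back}\\
\textsf{back} & right, enter \textsf{work} & bit $0$: left & \\
\textsf{work} & & right & left, enter \textsf{return}\\
\textsf{return} & right, enter \textsf{carry} & left & \\
\textsf{carry} & & bit $1$: write $0$, right & \\
 & & bit $0$: write $1$, left, enter \textsf{back} &
\end{tabular}
\end{center}

In state \textsf{read}, the machine passes an inner cell only if the verifier's work track and head mark there are as at the start of a computation. When it leaves a cell carrying the verifier's head in state \textsf{work}, it performs one step of the verifier, if one is possible. The state of $\mathcal M$ also counts the moves modulo $3$. Thus $\mathcal M$ is deterministic, each move depends only on the cells within distance $1$ of the head, and a move between cells $a$ and $a+1$ changes only cells in $[a-1,a+1]$.

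A configuration is \emph{starting} if the head is on the left marker in state \textsf{read} with count $0$. It is \emph{accepting} if the head is on the right marker in state \textsf{carry} and cell $S$ shows that the verifier has accepted. The \emph{run} on a given input begins in the starting configuration with all bits $0$ and the verifier initialised. It counts through all $2^S$ values of the bits, with one sweep in state \textsf{work} for each value. So it stops after a number $m(S)\ge2^S$ of moves, which depends only on $S$ and increases with $S$. It ends in an accepting configuration exactly when~\eqref{eq:accept} holds.

The \emph{clock} of a configuration consists of the state and head position of $\mathcal M$ and the bits. The first half of the next proof is a standard observation on deterministic machines, cf.~\cite{LP}.

\begin{lem}\label{lem:machine}
Suppose that a set of configurations is connected by moves, taken in either direction, and contains a starting and an accepting configuration. Then their common input satisfies~\eqref{eq:accept}. Each of them has the clock of exactly one time $t\in\{0,\dots,m(S)\}$ of the run, and a move increases $t$ by one.
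\end{lem}

\begin{proof}
An accepting configuration has no successor. By determinism, every configuration of the set leads to it. In particular the starting one passes all the tests of state \textsf{read}. So it begins the run on its input, and this run accepts.

The table shows that each clock has at most one predecessor. For instance, the move into state \textsf{back} was made from \textsf{read}, \textsf{back} or \textsf{carry} according as the cell to the right of the head holds the marker, $0$ or $1$. The first clock of the run has no predecessor and the last has no successor. So moves in either direction never leave the clocks of the run.
\end{proof}

\section{Representing conflicts by graphs}\label{sec:graphs}

\begin{thm}\label{thm:rep}
For every tame conflict system and every $n\ge4$ there are a graph $A$ and connected graphs $H_\nu$, one for each node, all containing $K_n$, with the following properties. Write $\sigma(W)=\{\nu;\ W\to H_\nu\}$.
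\begin{enumerate}
\item[(R1)] $\sigma(H_\nu)=\pre(\nu)$. If $\mu$ and $\nu$ are in conflict, then $H_\mu\times H_\nu\to A$.
\item[(R2)] If $W$ is connected, possibly with loops, and $W\not\to A$, then $\sigma(W)$ is a face.
\item[(R3)] If moreover $\sigma(W)\cup\pre(\nu)$ is a face, then it equals $\sigma(W\times H_\nu)$, and $W\times H_\nu\not\to A$.
\end{enumerate}
\end{thm}

The proof occupies this section.

\subsection{Graphs built from cliques}

A \emph{clique graph} arises from an $n$-uniform hypergraph of girth at least $5$, without isolated vertices, by turning each hyperedge into a copy of $K_n$, called a \emph{block}. In a clique graph every triangle lies in a block, and two distinct nonadjacent vertices have at most one common neighbour. Every neighbourhood is a disjoint union of copies of $K_{n-1}$.

Let $K$ be a clique graph and let $g=(g_1,\dots,g_n)$ be a non-isolated vertex of $K^{K_n}$. If $g$ is a bijection onto a block, then its only neighbour is $g$ itself. Otherwise we call $g$ \emph{loose}. A loose $g$ has a \emph{dominant} index $i$, meaning that $g_i$ is adjacent to \emph{all} entries of every neighbour $g'$ of $g$. Indeed, if some entry is repeated, its index is dominant. If not, then two entries, say $g_1$ and $g_2$, are distinct and nonadjacent. Then $g'_3=g'_4$ for every neighbour $g'$, so the index $3$ is dominant. We fix one dominant index for each loose $g$.

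The next lemma adapts arguments of Burr, Erd\H os and Lov\'asz~\cite{BEL} and of Duffus, Sands and Woodrow~\cite{DSW}.

\begin{lem}\label{lem:dich}
Let $W\not\to K_n$ be connected, possibly with loops. Let $X$ be a connected union of copies of $K_n$, and let $f:W\times X\to K$ be a homomorphism to a clique graph. Then exactly one of the following holds.
\begin{itemize}
\item $f$ is \emph{frozen}: $f(w,x)=c(x)$ for a homomorphism $c:X\to K$.
\item $f$ is \emph{loose}: for every $w$, the restriction of $f(w,\cdot)$ to every copy of $K_n$ is loose.
\end{itemize}
In the second case $W\to K$.
\end{lem}

\begin{proof}
Consider one copy of $K_n$ in $X$. As $W$ is connected, the restrictions of the maps $f(w,\cdot)$ to it are either all the same bijection onto a block, or all loose. In the second case their dominant entries give a homomorphism $W\to K$. If copies of both kinds occurred, two such copies would share a vertex $x$. Then $W$ would map into the neighbourhood of the constant value $f(\cdot,x)$, and hence to $K_n$.
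\end{proof}

\subsection{The graphs $H_\nu$}

We use seven colours $0,1,2,\mathsf a,\mathsf b,\mathsf s,\mathsf e$. For each colour choose a \emph{gadget}, so that the gadgets are pairwise incomparable connected clique graphs which are cores and are not $n$-colourable. They exist because there are $n$-uniform hypergraphs of arbitrarily large girth and chromatic number~\cite{EH}. Choose the hypergraphs one after another, with both parameters exceeding $n$ and the orders of the earlier gadgets, and pass to the core of a component of largest chromatic number. A later gadget does not map to an earlier one because of its chromatic number. An earlier one does not map to a later one, because small subgraphs of the latter are $n$-colourable.

Fix a root in each gadget, and an even $T\ge1000$ exceeding the orders of all gadgets. A \emph{chain} is a path of length $T$ in which each edge is completed to a block by $n-2$ new vertices. For a graph $D$ properly coloured by our colours, let $\Lambda(D)$ be obtained by replacing each edge by a chain and identifying each vertex with the root of a new gadget of its colour. This is a clique graph. The construction is a form of the indicator technique, see~\cite{HN}.

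A colour-preserving homomorphism $D\to D'$ induces a homomorphism $\Lambda(D)\to\Lambda(D')$. There is also a converse.

\begin{lem}\label{lem:gadget}
Suppose that $D$ has no isolated vertices. Every homomorphism $\Lambda(D)\to\Lambda(D')$ restricts to a colour-preserving homomorphism $D\to D'$, and maps each chain block by block onto the corresponding chain.
\end{lem}

\begin{proof}
The image of a gadget $F$ is a connected union of blocks which has fewer than $T$ vertices and is not $n$-colourable. So it consists of a part of one gadget $F'$ and pendant pieces of chains, and it retracts onto the former. Hence $F$ and $F'$ have the same colour. As they are cores, the image is exactly $F'$. Two distinct gadgets of $\Lambda(D')$ are at distance at least $T$, and the only walks of length $T$ between gadgets are the paths underlying the chains. The lemma follows.
\end{proof}

Apply Section~\ref{ssec:machine} with this $T$. For a node $\nu$ put $m=m_\nu=m(S_{|\nu|})$. The coloured graph $D_\nu$ consists of a path $v_0v_1\cdots v_{m+2}$, where $v_i$ has colour $i\bmod3$, of the edge $v_{m+2}v_m$, and of the following pendant vertices:
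\begin{itemize}
\item one of colour $\mathsf s$ at $v_0$, and one of colour $\mathsf e$ at each of $v_m,v_{m+1},v_{m+2}$;
\item at each $v_i$ with $i\ge1$, one of colour $u^\nu_i$ if $u^\nu_i\ne*$, and two of colours $\mathsf a$ and $\mathsf b$ if $u^\nu_i=*$.
\end{itemize}
Put $H_\nu=\Lambda(D_\nu)$. A colour-preserving homomorphism $D_\nu\to D_\mu$ must send $v_0$ to $v_0$ and then follow the path and wind around the triangle. It therefore exists exactly when the name of $\mu$ is a prefix of the name of $\nu$; note that then $m_\mu\le m_\nu$. By Lemma~\ref{lem:gadget}, $\sigma(H_\nu)=\pre(\nu)$.

We also need a common target. Let $D$ consist of a vertex $v_0$ and two triangles $v'_0v'_1v'_2$ and $v''_0v''_1v''_2$, coloured by their indices, with the further edges $v_0v'_1$ and $v'_iv''_{i+1}$ (indices modulo $3$). Attach pendant vertices of colour $\mathsf s$ at $v_0$, of colours $\mathsf a,\mathsf b$ at every $v'_i$, and of colours $\mathsf a,\mathsf b,\mathsf e$ at every $v''_i$. Put $B=\Lambda(D)$. Sending $v_i$ to $v'_i$ for $0<i<m_\nu$ and to $v''_i$ for $i\ge m_\nu$ gives a locally injective homomorphism $D_\nu\to D$. It induces $\varphi:H_\nu\to B$, and
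\begin{equation}\label{eq:local}
\text{$\varphi$ maps every ball of radius $100$ isomorphically onto an induced subgraph of $B$.}
\end{equation}
Let $B_{\mathsf s},B_{\mathsf e}\subseteq B$ be obtained by applying $\Lambda$ to $D$ without its vertices of colour $\mathsf s$, respectively $\mathsf e$. By Lemma~\ref{lem:gadget}, no $H_\nu$ maps to either of them.

\subsection{The graph $A$}

Let $\mu$ and $\nu$ be in conflict. We regard $H_\nu$ as a tape. Its \emph{cells} $0,\dots,Tm_\nu-1$ are the blocks of the chains from $v_0$ to $v_{m_\nu}$, in this order. The tape is long enough for $S=S_{|\mu|}$, because
$$S_{|\mu|}\le S_{|\nu|+1}=2^{S_{|\nu|}}\le m_\nu.$$
Let $\gamma_0,\dots,\gamma_{m_\mu}$ be the accepting run of $\mathcal M$ on this tape, with inputs taken from $u^\mu$ and $u^\nu$.

We regard $H_\mu$ as time. For $0\le i<m_\mu$, let $y_i$ be the middle cut vertex of the chain $v_iv_{i+1}$. These vertices cut $H_\mu$ into parts. Put $t(y)=i$ if $y=y_i$ or $y$ lies in the part containing $v_i$. The following is immediate from the definitions.
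\begin{enumerate}
\item[($\dagger$)] The map $\varphi$ sends $t^{-1}(i)$ isomorphically onto an induced subgraph of $B$. This subgraph depends only on $i\bmod3$, on $u^\mu_i$, and on which of $0,1,m_\mu-1,m_\mu$ equals $i$, if any. All these data can be read from the state of $\gamma_i$ and from the markers, bits and letters of $\beta$ within distance $1$ of its head.
\end{enumerate}
Let $h(y)$ be the head position in $\gamma_{t(y)}$, except that $h(y_i)$ is the average of the head positions in $\gamma_i$ and $\gamma_{i+1}$. Then $h$ is a homomorphism from $H_\mu$ to the path $\mathbb P$ on $\frac12\mathbb Z$ which has a loop at every integer.

The \emph{label} of a vertex $(y,x)$ of $H_\mu\times H_\nu$ records the following.
\begin{enumerate}
\item The two \emph{coordinates} $\varphi(y)$ and $\varphi(x)$.
\item For each cell $j$ containing $x$, the \emph{view} at this cell. It consists of the cells $j-10,\dots,j+10$ of $\gamma_{t(y)}$, with the head and state if they are there, and of the number $h(y)-j$ truncated to $[-10,10]$. The cell is specified by its image in $B$; the number $j$ is not recorded.
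\item The same with the roles of $(\mu,y)$ and $(\nu,x)$ exchanged.
\item A bit $\delta$. It equals $1$ if and only if, for some $i\ge0$, both $y$ and $x$ are the vertices called $v_i$, and the names of $\mu$ and $\nu$ have a common prefix of length $i$.
\end{enumerate}
Let $\mathcal W$ be the class of these labelled products, over all ordered conflicting pairs. It has bounded degree and uses finitely many labels. A \emph{lift} of a labelled graph is a label-preserving homomorphism to a member of $\mathcal W$.

We need a labelled form of a theorem of H\"aggkvist and Hell~\cite{HH}, see also~\cite{DMN}.

\begin{lem}\label{lem:HH}
Let $\mathcal V$ be a class of graphs of bounded degree whose vertices are labelled from a finite set, and let $R\ge1$. There is a finite labelled graph $U$ such that every member of $\mathcal V$ maps to $U$, and every connected subgraph of $U$ with at most $R$ vertices maps to a member of $\mathcal V$, all by label-preserving homomorphisms.
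\end{lem}

\begin{proof}
Refine the labels so that distinct vertices at distance at most $2R$ have different labels. The \emph{type} of a vertex is the set of label sequences of the walks of length at most $R$ starting there. The vertices of $U$ are the types, and two types are adjacent if they occur at the ends of some edge. By induction on the length, the label sequence of a walk of length at most $R$ in $U$ belongs to its first vertex.

Let $P\subseteq U$ be connected with at most $R$ vertices, and choose a vertex $v$ whose type lies in $P$. Map each vertex of $P$ to the vertex with the same label within distance $R$ of $v$. By the above this vertex exists, it is unique, and edges are preserved.
\end{proof}

Let $R$ be twice the largest order of a ball of radius $2T$ in the graphs $H_\nu$. For a map $f$ into a graph with our labels, write $f^1,f^2$ for the two coordinates of its values.

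\begin{lem}\label{lem:A}
There is a finite labelled graph $A^*$ such that:
\begin{enumerate}
\item[(a)] every member of $\mathcal W$ has a homomorphism to $A^*$;
\item[(b)] every connected subgraph of $A^*$ with at most $R$ vertices has a lift; in particular both coordinates are homomorphisms $A^*\to B$;
\item[(c)] if $W\not\to K_n$ is connected and $f:W\times K_n\to A^*$ has both $f^1$ and $f^2$ loose, then $W\to A^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Enrich the label of each vertex in $\mathcal W$ by the set of labels occurring within distance $2$. By~\eqref{eq:local}, these have distinct pairs of coordinates. Let $U$ be given by Lemma~\ref{lem:HH} for the enriched labels and the bound $nR$. Let $A^*$ be induced by the non-isolated vertices $g$ of $U^{K_n}$ for which both $g^1$ and $g^2$ are loose. It has no loops, and the constant maps give (a).

Let $P\subseteq A^*$ be connected, with at least two and at most $R$ vertices. The evaluation $P\times K_n\to U$ yields a homomorphism $\psi=(\psi_1,\psi_2):P\times K_n\to H_\mu\times H_\nu$ which respects the enriched labels. For $g\in P$ let $i,i'$ be the dominant indices of $g^1,g^2$, and put
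$$\psi^*(g)=(\psi_1(g,i),\psi_2(g,i')).$$
Let $g'$ be a neighbour of $g$ in $P$. By dominance and~\eqref{eq:local}, $\psi^*(g)$ is adjacent to $\psi^*(g')$ and to $\psi(g',2)$. So $\psi^*$ is a homomorphism, and $\psi^*(g)$ is within distance $2$ of $\psi(g,1)$. Its label is therefore the unique label with coordinates $(g^1_i,g^2_{i'})$ listed at $g_1$. This depends only on $g$, and we take it as the label of $g$. Then (b) holds.

For (c), view $f$ as a homomorphism $W\times K_n\times K_n\to U$ and restrict it to the diagonal of $K_n\times K_n$. This gives a homomorphism $W\to U^{K_n}$. Suppose that some value is not loose in, say, the first coordinate. By Lemma~\ref{lem:dich} with $X=K_n\times K_n$, the first coordinates of the entries of $f(w,s)$ do not depend on $w$. Then neither does $f^1(w,s)$, although $f^1$ is loose. So $W$ maps into $A^*$.
\end{proof}

We put $A=A^*+B_{\mathsf s}+B_{\mathsf e}$.

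\subsection{Homomorphisms to $A$}

In the next two lemmas $W\not\to K_n$ is connected, possibly with loops, and $f:W\times H_\nu\to A^*$ is a homomorphism. We label $W\times H_\nu$ through $f$. Let $Y$ be a connected union of blocks within a ball of radius $2T$ in $H_\nu$. For every edge $ww'$ of $W$, the product of this edge with $Y$ has a lift $\psi=(\psi_1,\psi_2)$ to some $H_{\mu'}\times H_{\nu'}$. If $f^e$ is frozen, then $\psi_e(w,x)=\psi_e(w',x)$ by~\eqref{eq:local}. By Lemma~\ref{lem:gadget} and~\eqref{eq:local}, $\psi_e$ then follows chains block by block and respects the colours of their ends.

\begin{lem}\label{lem:both}
The maps $f^1$ and $f^2$ are not both frozen.
\end{lem}

\begin{proof}
Suppose they are, and fix an edge $ww'$. We show that $\delta=1$ at $(w,v_i)$ for all $i\le m_\nu$. This is absurd, because both coordinates at $(w,v_{m_\nu})$ are among the vertices $v''_j$, where $\delta=0$.

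Both coordinates at $(w,v_0)$ equal $v_0$, so $\delta=1$ there. Assume $\delta=1$ at $(w,v_i)$. Let $Y$ consist of the chain $v_iv_{i+1}$ and the first block of a chain from $v_{i+1}$ to a pendant vertex of colour $\mathsf a$ or $\mathsf b$. A lift sends $(w,v_i)$ to some $(v_j,v_j)$, where the names of $\mu'$ and $\nu'$ have a common prefix of length $j$. Neither name is a prefix of the other, so both have a letter in position $j+1$. The lift sends $(w,v_{i+1})$ to $(v_{j+1},v_{j+1})$, and the pendant block shows that these two letters agree. Hence $\delta=1$ at $(w,v_{i+1})$.
\end{proof}

\begin{lem}\label{lem:mixed}
If one of $f^1,f^2$ is loose and the other is frozen, then $W\to B_{\mathsf s}+B_{\mathsf e}$, or $W\to H_\mu$ for a node $\mu$ in conflict with a prefix of $\nu$.
\end{lem}

\begin{proof}
The labels are symmetric, so let $f^1$ be loose and $f^2(w,x)=c(x)$. By Lemma~\ref{lem:gadget}, $c(v_0)=v_0$, and there is a least $m'\le m_\nu$ for which $c(v_{m'})$ is one of the $v''_j$. We use only the cells $0,\dots,Tm'-1$ of $H_\nu$. Our aim is to attach a configuration of $\mathcal M$ to each vertex of $W$.

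\emph{Step 1: patches.} The \emph{patch} at cell $j$ of an edge $ww'$ is the product of this edge with the union of the blocks within distance $40$ of the cell. Consider a lift $\psi$ of the patch. The map $\psi_2$ sends consecutive cells to consecutive cells in the same order. It sends our first and last cells, if they are present, to the first and last cells of $H_{\nu'}$. We renumber the cells of $H_{\nu'}$ to match ours. The image of $\psi_1$ has diameter less than $100$, so it contains at most one of the vertices $y_i$. Consequently there is an integer $a$ with the following property.
\begin{enumerate}
\item[($\ddagger$)] All values of $h\circ\psi_1$ lie in $[a,a+1]$. All views in the patch come from one configuration, or from two consecutive configurations that agree outside the cells $[a-1,a+1]$.
\end{enumerate}

For $w\in W$ and a cell $j$ put $z(w,j)=(w,x)$, where $x$ is the dominant vertex of the cell for $f^1(w,\cdot)$. Put $z(w,j+\frac12)=(w,x)$, where $x$ is the common vertex of the cells $j$ and $j+1$. If $ww'$ is an edge of $W$ and $qq'$ is an edge or loop of $\mathbb P$, then one of $q,q'$ is an integer. So dominance gives that
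\begin{equation}\label{eq:adj}
f^1(z(w,q))\text{ and }f^1(z(w',q'))\text{ are adjacent in }B.
\end{equation}
By~\eqref{eq:local}, the same holds for the images under $\psi_1$ in any patch containing both vertices.

\emph{Step 2: locating the head.} Let $h_j(w)$ be $j$ plus the truncated number in the view of $z(w,j)$ at cell $j$. Let $p(w)$ be the least $j$ with $h_j(w)<j+1$. The last cell satisfies this inequality, since the head never reaches it.

If $h_j(w)<j+1$, then $a\le j$ in a patch at $j$. Hence $h_{j+1}(w)<j+2$, and also $h_{j+1}(w')<j+2$ for every neighbour $w'$. It follows that $h_j(w)<j+1$ holds exactly for $j\ge p(w)$, and that $|p(w)-p(w')|\le1$.

Fix an edge $ww'$ and write $p=p(w)$. In the patch at $p$ we have $a\in\{p-1,p\}$. In the patch at $j\ge p+3$ we have $a\le j-3$, by considering $h_{j-3}(w)$. In the patch at $j\le p-3$ we have $a\ge j+2$, by considering $h_{j+2}(w)$. So by ($\ddagger$),
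\begin{equation}\label{eq:far}
\text{if $|j-p|\ge3$, all views in the patch at $j$ agree on cell $j$ and show no head there.}
\end{equation}

Put $\tau(w)=p(w)+\frac12$ if $h_{p(w)}(w)=p(w)+\frac12$, and $\tau(w)=p(w)$ otherwise. We claim that $\tau:W\to\mathbb P$ is a homomorphism. By Step~1, $h_p(w)$ and $h_p(w')$ are adjacent in $\mathbb P$. If $p(w')=p$, then they are not both $p+\frac12$, as required. If $p(w')=p+1$, then $h_p(w)<p+1\le h_p(w')$, which forces $h_p(w)=p+\frac12$ and $a=p$. Thus $\tau(w)=p+\frac12$, and $h_{p+1}(w')\le p+1$ gives $\tau(w')=p+1$. The case $p(w')=p-1$ is symmetric.

By~\eqref{eq:adj}, the map $b(w)=f^1(z(w,\tau(w)))$ is a homomorphism $W\to B$.

\emph{Step 3: configurations.} Define $\gamma(w)$ as follows. The cells within distance $5$ of $p(w)$ are read from the view of $z(w,\tau(w))$ at cell $p(w)$. Every other cell $j$ is read from the view of $z(w,j)$ at cell $j$. By Step~2 there is exactly one head. The patches show that the tape begins with the left marker, ends with an unused cell, and has its kinds of cells in the correct order. So $\gamma(w)$ is a configuration of $\mathcal M$.

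For an edge $ww'$, lift the patch at $p(w)$. Let $y,y'\in H_{\mu'}$ be the images of $z(w,\tau(w))$ and $z(w',\tau(w'))$ under $\psi_1$. They are adjacent, $\varphi(y)=b(w)$ and $\varphi(y')=b(w')$. By ($\ddagger$), $\gamma(w)$ and $\gamma(w')$ agree with the configurations $\gamma_{t(y)}$ and $\gamma_{t(y')}$ of the lifted run within distance $10$ of $p(w)$. By~\eqref{eq:far}, they agree with each other elsewhere. Hence $\gamma(w')=\gamma(w)$ if $t(y')=t(y)$, and $\gamma(w')$ is the successor of $\gamma(w)$ if $t(y')=t(y)+1$. So the set of all $\gamma(w)$ is connected by moves.

\emph{Step 4: conclusion.} We may assume that $b$ maps $W$ neither into $B_{\mathsf s}$ nor into $B_{\mathsf e}$. If $b(w)\notin B_{\mathsf s}$, then $t(y)=0$ above, so $\gamma(w)$ is starting. If $b(w)\notin B_{\mathsf e}$, then $t(y)=m_{\mu'}$, so $\gamma(w)$ is accepting. Thus Lemma~\ref{lem:machine} applies. It gives a node $\mu$ satisfying~\eqref{eq:accept} for the common input $(\beta,u)$, and a time $i(w)\in\{0,\dots,m_\mu\}$ for each $w$.

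The patch at cell $iT$ contains the first blocks of all chains at $v_i$. Its lift shows that if $u_i\ne*$, then every pendant vertex at $v_i$ in $D_\nu$ with a colour in $\{\mathsf a,\mathsf b\}$ has colour $u_i$. This means $u^\nu_i=u_i$. So the node named at the beginning of $u$ in~\eqref{eq:accept} is a prefix of $\nu$, and it is in conflict with $\mu$.

Finally, send $w$ to the vertex of $H_\mu$ which has time $i(w)$ and lies over $b(w)$. Take $y\in H_{\mu'}$ as in Step~3. By ($\dagger$), the part of $H_\mu$ of time $i(w)$ and the part of $H_{\mu'}$ of time $t(y)$ have the same image in $B$. So this vertex exists and is unique. Let $ww'$ be an edge. If $t(y')=t(y)$, then $i(w')=i(w)$, and the images of $w,w'$ are adjacent by ($\dagger$). If $t(y')=t(y)+1$, then $i(w')=i(w)+1$, the vertex $y$ is the middle vertex of a chain, and $y'$ lies in the next block. The images of $w,w'$ are then $y_{i(w)}$ and a vertex of the next block, and again they are adjacent. Hence $W\to H_\mu$.
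\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
We have seen that $\sigma(H_\nu)=\pre(\nu)$, and Lemma~\ref{lem:A}(a) gives the rest of (R1). Let $W\not\to A$ be connected. Then $W\not\to K_n$. By (R1), $\sigma(W)$ is closed under prefixes and has no conflict. If $W\to H_\nu$ with $m_\nu>|V_W|$, then the image of $W$ cannot contain both $v_0$ and $v_{m_\nu}$, so $W\to B_{\mathsf s}+B_{\mathsf e}$. Therefore $\sigma(W)$ is finite, and (R2) holds.

Lemma~\ref{lem:dich} with $K=H_\mu$ gives $\sigma(W\times H_\nu)=\sigma(W)\cup\pre(\nu)$. Suppose that this set is a face and that $W\times H_\nu\to A$. The product is connected, and by Lemma~\ref{lem:dich} it maps to neither $B_{\mathsf s}$ nor $B_{\mathsf e}$. So there is $f:W\times H_\nu\to A^*$. The maps $f^1,f^2$ are not both loose, by Lemma~\ref{lem:A}(c) applied to one block. They are not both frozen, by Lemma~\ref{lem:both}. Lemma~\ref{lem:mixed} now yields a conflict in $\sigma(W)\cup\pre(\nu)$. This contradiction proves (R3).
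\end{proof}

\section{The fractal property}\label{sec:fractal}

To move the representation into a given interval we use a known adjunction. For odd $k$, let $W^{(k)}$ be the graph on $V_W$ in which two vertices are adjacent if a walk of length exactly $k$ joins them. It may have loops, and $(W\times W')^{(k)}=W^{(k)}\times W'^{(k)}$.

\begin{thm}[see \cite{ST,Wrochna}]\label{thm:omega}
For odd $k$ and every graph $H$ with an edge there is a graph $\Omega_k(H)$ without isolated vertices such that
$$W\to\Omega_k(H)\iff W^{(k)}\to H.$$
Moreover $\Omega_k(H)^{(k)}\equiv H$, the box complexes of $H$ and $\Omega_k(H)$ are homotopy equivalent, and $\chi(\Omega_k(K_n))=n$.
\end{thm}

We use the statement about box complexes only through one consequence: if $H$ is connected and not bipartite, then so is $\Omega_k(H)$.

\begin{lem}\label{lem:interval}
Let $[G_1,G_2]$ be proper and let a tame conflict system be given. There are a graph $\hat A\in[G_1,G_2]$ and graphs $\hat H_\nu$ with the following properties. Let $\mathcal X$ be the class of connected graphs $W$ with $W\to G_2$ and $W\not\to\hat A$, and put $\hat\sigma(W)=\{\nu;\ W\to\hat H_\nu\}$.
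\begin{enumerate}
\item[(a)] If $\mu\in\pre(\nu)$, then $\hat H_\nu\to\hat H_\mu$. If $\mu$ and $\nu$ are in conflict, then $G_2\times\hat H_\mu\times\hat H_\nu\to\hat A$.
\item[(b)] $\hat\sigma(W)$ is a face for every $W\in\mathcal X$, and it is empty for some $W\in\mathcal X$.
\item[(c)] If $W\in\mathcal X$ and $\hat\sigma(W)\cup\pre(\nu)$ is a face, then this face equals $\hat\sigma(W\times\hat H_\nu)$, and $W\times\hat H_\nu\in\mathcal X$.
\end{enumerate}
\end{lem}

\begin{proof}
As the interval is proper, $G_2$ has a non-bipartite component $G$ with $G\not\to G_1$. Let $k$ be its odd girth, and let $n\ge4$ exceed the order of the loopless graph $G_1^G$. Put $F=\Omega_k(K_n)$. Since $\chi(F)=n$, we have $F\not\to G_1^G$, that is, $G\times F\not\to G_1$. Take $A$ and $H_\nu$ from Theorem~\ref{thm:rep} and put
$$\hat H_\nu=\Omega_k(H_\nu),\qquad \hat A=G_2\times\bigl(G_1^F+\Omega_k(A)\bigr).$$
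Then $G_1\to\hat A\to G_2$, and (a) follows from (R1).

A connected graph $W\to G_2$ lies in $\mathcal X$ exactly when $W\times F\not\to G_1$ and $W^{(k)}\not\to A$. Also $\hat\sigma(W)=\sigma(W^{(k)})$, which is then a face by (R2). Since $G^{(k)}$ has a loop, $G\in\mathcal X$ and $\hat\sigma(G)=\emptyset$. This proves (b).

In (c), the graph $W\times\hat H_\nu$ is connected. As $K_n\to H_\nu$, we have $F\to\hat H_\nu$, and so $W\times\hat H_\nu\times F\equiv W\times F\not\to G_1$. Finally $(W\times\hat H_\nu)^{(k)}\equiv W^{(k)}\times H_\nu$, and (R3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:interval} to the system of Theorem~\ref{thm:system}. For $W\in\mathcal X$ write $\pi(W)=\pi(\hat\sigma(W))$. Given $Z\in\C^\circ$, put
$$\Phi(Z)=\hat A+\sum_\sigma\Bigl(G_2\times\prod_{\nu\in\sigma}\hat H_\nu\Bigr).$$
Here $\sigma$ runs over the finitely many faces which satisfy $\pi(\sigma)\to Z$ and do not exceed the level given by (P2). By (P1) and (P2),
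\begin{equation}\label{eq:phi}
W\to\Phi(Z)\iff\pi(W)\to Z\qquad\text{for all }W\in\mathcal X.
\end{equation}
An element of $[\hat A,G_2]$ is determined by the members of $\mathcal X$ that map to it. Since both $W$ and $\pi(W)$ are connected, \eqref{eq:phi} shows that $\Phi$ preserves sums and products, and that $\Phi(\circ)\equiv G_2$.

Put $E=G_2\times\Phi(Z)^{\Phi(X)}$. From $\Phi(Z^X)\times\Phi(X)\equiv\Phi(Z^X\times X)\to\Phi(Z)$ we get $\Phi(Z^X)\to E$. Conversely, let $W\in\mathcal X$ and $W\not\to\Phi(Z^X)$. Then $\pi(W)\times X\not\to Z$. By (P3) and Lemma~\ref{lem:interval}(c), some $W'=W\times\hat H_\nu\in\mathcal X$ has $\pi(W')\to X$ and $\pi(W')\not\to Z$. So $W'\to W\times\Phi(X)$ and $W'\not\to\Phi(Z)$, whence $W\not\to E$. Thus $\Phi(Z^X)\equiv E$.

Finally, let $\Phi(X)\to\Phi(Z)$. Then $\Phi(Z^X)\equiv E\equiv G_2$. Applying~\eqref{eq:phi} to a graph $W$ with $\hat\sigma(W)=\emptyset$ gives $\circ\to Z^X$, that is, $X\to Z$. So $\Phi$ is injective.
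\end{proof}

\section{Sublattices of intervals}\label{sec:sub}

\subsection{A universal lattice}

A \emph{fan} in a lattice consists of an element $a$ and elements $b_0,b_1,\ldots<a$ with $b_i\vee b_j=a$ for $i\ne j$. The lattice $\mathrm{Cof}$ contains a fan. Conversely, a fan in a distributive lattice gives the embedding $\mathbb N\setminus I\mapsto a\wedge\bigwedge_{i\in I}b_i$ of $\mathrm{Cof}$. So a distributive lattice omits $\mathrm{Cof}$ exactly when it has no fan.

Let $\mathbb N^*$ be the tree of finite sequences of natural numbers. The \emph{cone} at $s\in\mathbb N^*$ is the set of sequences with prefix $s$. The finite unions of cones, including $\emptyset$, form a lattice $\mathcal T$.

\begin{lem}\label{lem:tree}
Every countable distributive lattice $L$ without a fan embeds into $\mathcal T$, with its least element, if any, going to $\emptyset$.
\end{lem}

\begin{proof}
Add a new greatest element $1$, and a least element $0$ if there is none. This creates no fan. Let $M(a)$ be the set of prime filters which are minimal subject to containing $a$. By Zorn's lemma every prime filter containing $a$ includes a member of $M(a)$. So if $a\not\le b$, then some member of $M(a)$ omits $b$.

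We claim that $M(a)$ is finite. The sets $O(b)=\{p\in M(a);\ b\notin p\}$ are closed under intersections and form a base of a topology. Let $p\ne q$ in $M(a)$ and $b\in p\setminus q$. The ideal generated by $b$ and $L\setminus p$ contains $a$, since otherwise the prime ideal theorem would contradict the minimality of $p$. So $a\le b\vee c$ for some $c\notin p$, and $O(b)$, $O(c)$ separate $q$ from $p$. An infinite Hausdorff space has infinitely many disjoint nonempty open sets, which we may take to be $O(b_0),O(b_1),\dots$. Then $a\not\le b_i$ and $a\le b_i\vee b_j$ for $i\ne j$. So the elements $a\wedge b_i$ form a fan, which proves the claim.

Write $L$ as the union of finite sublattices $\{0,1\}=L_0\subseteq L_1\subseteq\cdots$. The sets $P_j=\bigcup_{a\in L_j}M(a)$ are finite, and $P_0$ consists of the filter $\{1\}$. For $p\in P_{j+1}\setminus P_j$, let $a$ be the least element of $p\cap L_j$, and choose a \emph{parent} $p^-\in M(a)$ with $p^-\subseteq p$. Then $p^-\in P_j$ and $p^-\cap L_j=p\cap L_j$. This turns $P=\bigcup P_j$ into a countable rooted tree, which we identify with a prefix-closed subset of $\mathbb N^*$.

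For $s\in\mathbb N^*$ let $p(s)$ be its longest prefix in $P$, and put $e(a)=\{s;\ a\in p(s)\}$. The members of $P$ are prime filters and separate the elements of $L$, so $e$ is a lattice embedding. For $a\in L_j$, the set $e(a)$ is the union of the cones at those $p\in P_j$ that contain $a$. Hence $e(a)\in\mathcal T$.
\end{proof}

\subsection{Representing the tree}

A \emph{splitting over} a graph $Q$ is a family of graphs $X_s$, indexed by the finite binary words, such that for all $s$
$$X_s\not\to Q,\qquad X_{s0}\to X_s,\qquad X_{s1}\to X_s,\qquad X_{s0}\times X_{s1}\to Q.$$

\begin{lem}\label{lem:split}
A splitting over $Q$ gives a lattice embedding of $\mathcal T$ into $[Q,Q+X_\emptyset]$ which sends $\emptyset$ to $Q$.
\end{lem}

\begin{proof}
For $s=(s_1,\dots,s_j)\in\mathbb N^*$ put $Y_s=X_{1^{s_1}0\cdots1^{s_j}0}$. If $s$ is a prefix of $s'$, then $Y_{s'}\to Y_s$. If $s$ and $s'$ are incomparable, then $Y_s\times Y_{s'}\to Q$. So sending the union of the cones at a finite set $I$ to $Y_I=Q+\sum_{s\in I}Y_s$ is a well-defined lattice homomorphism.

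For injectivity, suppose that $Y_s\to Y_I$ and that $s$ has no prefix in $I$. Some child $s'$ of $s$ is incomparable with all members of $I$. Then $Y_{s'}\to Y_{s'}\times Y_I\to Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
The lattice $\C$ is countable and distributive. Suppose that graphs $Y_0,Y_1,\ldots<Y$ form a fan. For each $i$, some component of $Y$ does not map to $Y_i$. The same component serves for two indices $i\ne j$, so $Y\not\to Y_i+Y_j$. This contradiction proves necessity.

For sufficiency, take the tame conflict system whose nodes are the nonempty binary words and whose conflicts are the pairs $s0,s1$. Apply Lemma~\ref{lem:interval}, and put $X_\emptyset=G_2$ and $X_s=G_2\times\hat H_s$. By parts (b) and (c) of that lemma, $X_s\not\to\hat A$. By part (a) this is a splitting over $\hat A$. Lemmas~\ref{lem:tree} and~\ref{lem:split} finish the proof.
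\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Raanes~\cite{Raanes} proved that for every $N$ there are graphs $Y_0,Y_1$ of chromatic number greater than $N$ with $Y_0\times Y_1\to K_4$. Start with $X_\emptyset=G_2$. Given $X_s\not\to G_1$, let $N$ be the order of the loopless graph $G_1^{X_s}$, and put $X_{si}=X_s\times Y_i$. Then $X_{si}\not\to G_1$ and $X_{s0}\times X_{s1}\to K_4\to G_1$. This is a splitting over $G_1$, and the first assertion follows from Lemmas~\ref{lem:tree} and~\ref{lem:split}.

In particular $G_1$ is the meet of two strictly larger elements of $[G_1,G_2]$. The same applies to the least element of every nontrivial subinterval. It fails in $[K_2,K_3]$, because a product of two non-bipartite graphs is not bipartite.
\end{proof}

\section{Concluding remarks}

\noindent
{\bf 1.} The argument for necessity in Theorem~\ref{thm:lattices} shows that a lattice has no fan whenever each element is a finite join of join-prime elements. Hence the homomorphism lattice of finite digraphs, or of the finite structures of any finite relational signature, is a sublattice of every proper interval of undirected graphs. Every countable meet-semilattice also embeds there with its meets preserved, through the lattice of its finitely generated down-sets.

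\medskip\noindent
{\bf 2.} Theorem~\ref{thm:rep} applies to every tame conflict system, so it can produce other Heyting subalgebras as well. We do not know an analogue of Theorem~\ref{thm:lattices} that describes all of them.

\medskip\noindent
{\bf 3.} The embedding $\Phi$ is computable, but it depends on an enumeration of all graphs, and our bounds on its size are of tower type. It would be interesting to know whether $\Phi(Z)$ can have size elementary in that of $Z$.

\medskip\noindent
{\bf 4.} The problem of deciding which intervals are isomorphic~\cite{NT,FHLN} remains open. By Theorem~\ref{thm:lattices}, any two proper intervals embed into each other as lattices. So they cannot be told apart by their sublattices.

\begin{thebibliography}{99}
\bibitem{BEL} S.~A. Burr, P. Erd\H os, L. Lov\'asz, On graphs of Ramsey type, Ars Combin. 1 (1976) 167--190.
\bibitem{DMN} P. Dreyer, C. Malon, J. Ne\v set\v ril, Universal $H$-colorable graphs without a given configuration, Discrete Math. 250 (2002) 245--252.
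\bibitem{DSW} D. Duffus, B. Sands, R.~E. Woodrow, On the chromatic number of the product of graphs, J. Graph Theory 9 (1985) 487--495.
\bibitem{DS} D. Duffus, N. Sauer, Lattices arising in categorial investigations of Hedetniemi's conjecture, Discrete Math. 152 (1996) 125--139.
\bibitem{EH} P. Erd\H os, A. Hajnal, On chromatic number of graphs and set-systems, Acta Math. Acad. Sci. Hungar. 17 (1966) 61--99.
\bibitem{FHLN} J. Fiala, J. Hubi\v cka, Y. Long, J. Ne\v set\v ril, Fractal property of the graph homomorphism order, European J. Combin. 66 (2017) 101--109; arXiv:1606.07881.
\bibitem{HH} R. H\"aggkvist, P. Hell, Universality of $A$-mote graphs, European J. Combin. 14 (1993) 23--27.
\bibitem{HN} P. Hell, J. Ne\v set\v ril, Graphs and Homomorphisms, Oxford University Press, 2004.
\bibitem{HNO} J. Hubi\v cka, J. Ne\v set\v ril, P. Oviedo, Density and fractal property of the class of oriented trees, arXiv:1903.09808.
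\bibitem{HNOS} J. Hubi\v cka, J. Ne\v set\v ril, P. Oviedo, O. Serra, On the homomorphism order of oriented paths and trees, arXiv:2201.09365.
\bibitem{LP} H.~R. Lewis, C.~H. Papadimitriou, Symmetric space-bounded computation, Theoret. Comput. Sci. 19 (1982) 161--187.
\bibitem{NT} J. Ne\v set\v ril, C. Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), J. Combin. Theory Ser. B 80 (2000) 80--97.
\bibitem{Raanes} S. Raanes, Counterexamples to the weak Hedetniemi conjecture, arXiv:2608.07818.
\bibitem{ST} G. Simonyi, G. Tardos, Local chromatic number, Ky Fan's theorem, and circular colorings, Combinatorica 26 (2006) 587--626.
\bibitem{Tardif11} C. Tardif, Hedetniemi's conjecture and dense Boolean lattices, Order 28 (2011) 181--191.
\bibitem{Tardif22} C. Tardif, Counterexamples to Hedetniemi's conjecture and infinite Boolean lattices, Comment. Math. Univ. Carolin. 63 (2022) 315--327.
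\bibitem{Welzl} E. Welzl, Color-families are dense, Theoret. Comput. Sci. 17 (1982) 29--41.
\bibitem{Wrochna} M. Wrochna, On inverse powers of graphs and topological implications of Hedetniemi's conjecture, J. Combin. Theory Ser. B 139 (2019) 267--295.
\end{thebibliography}

\end{document}
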